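\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Span}{span}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\B{\mathcal B}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\def\har{\mathrm{Har}_\mu}
\def\hare{\mathrm{Har}_\mu^{\varepsilon}}
\def\Sr{S_{\mathrm{red}}}
\def\f{\mathrm{f}}
\def\n{\noindent}

\begin{document}

\title[Linear parts of irreducible isometric actions]{Almost harmonic cocycles and the linear parts of irreducible affine isometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

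\begin{abstract}
Let $G$ be a $\sigma$-compact locally compact group and $\pi$ a unitary representation of $G$ on a separable Hilbert space. We show that $\pi$ is the linear part of an irreducible affine isometric action if and only if, for every non-zero subrepresentation $\sigma$, the unreduced cohomology $H^1(G,\sigma)$ is non-zero and has dimension at least $1$ for every faithful normal tracial state on $\sigma(G)'$. In that case a generic cocycle gives an irreducible action. Bekka solved this problem for compactly generated groups, assuming that the space of coboundaries is closed. We also solve it for orthogonal representations, and we show that $\sigma$-compactness cannot be omitted. Finally, we identify the exact part of $\pi$ on which reduced cohomology fails to detect irreducibility. This answers, for each given linear part, two questions of Marrakchi on evanescent actions.
\end{abstract}
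\maketitle

\section{Introduction}

Let $G$ be a $\sigma$-compact locally compact group and $(\pi,\H)$ a continuous unitary representation of $G$ on a separable Hilbert space. We write $Z^1(G,\pi)$ for the space of \emph{cocycles}, the continuous maps $b:G\to\H$ with $b(gh)=b(g)+\pi(g)b(h)$. It is a Fr\'echet space for uniform convergence on compact sets. The \emph{coboundaries} $\partial_v:g\mapsto\pi(g)v-v$ form a subspace $B^1(G,\pi)$, and we set
$$H^1(G,\pi)=Z^1(G,\pi)/B^1(G,\pi),\qquad \overline H^1(G,\pi)=Z^1(G,\pi)/\overline{B^1(G,\pi)}.$$
All these spaces are modules over the von Neumann algebra $\M:=\pi(G)'$, which acts by $(Tb)(g)=T(b(g))$.

The affine isometric actions with linear part $\pi$ are the actions $\alpha_{\pi,b}(g)v=\pi(g)v+b(g)$, for $b\in Z^1(G,\pi)$. Following \cite{Ner} and \cite{BPV}, such an action is called \emph{irreducible} if $\H$ is its only non-empty closed invariant affine subspace. We then call $b$ irreducible as well. This paper is concerned with the following question, studied in \cite{BPV} and \cite{Bek}: \emph{which representations are the linear part of an irreducible action?}

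Bekka, Pillon and Valette \cite[\S3]{BPV} showed that $b$ is irreducible exactly when its class in $H^1(G,\pi)$ is a \emph{separating vector}, that is, when no non-zero element of $\M$ annihilates it. The problem is to decide whether such a class exists. If $G$ is compactly generated and $B^1(G,\pi)$ is closed, then $H^1(G,\pi)$ is a Hilbert space of harmonic cocycles. Under these two assumptions, Bekka \cite[Theorem 2]{Bek} gave a criterion for factor representations in terms of types and von Neumann dimensions, and indicated how to pass to other representations by disintegration \cite[Remark 2]{Bek}.

By a theorem of Guichardet \cite{Gui}, the second assumption means that $\pi$ has no almost invariant vectors orthogonal to the space $\H^G$ of invariant vectors. Without it, $H^1(G,\pi)$ is not Hausdorff, and irreducible cocycles may exist although $\overline H^1(G,\pi)=0$ \cite[Remark 1]{Bek}. Marrakchi \cite[Theorems A and C]{Mar} proved that, for $\pi\neq0$, there are no irreducible cocycles in $\overline{B^1(G,\pi)}$ in two cases: when $\pi(G)''$ is finite, and when no non-trivial irreducible representation of $G$ has almost invariant vectors.

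We answer the question with no assumption on $\pi$ and without compact generation. We will use the following measures.

\begin{definition}
A probability measure $\mu$ on $G$ is \emph{adapted} if it is symmetric, absolutely continuous with respect to Haar measure, and its support generates $G$. We set
$$Z^1_\mu(G,\pi)=\Big\{b\in Z^1(G,\pi):\ \|b\|_\mu^2:=\int_G\|b(x)\|^2d\mu(x)<\infty\Big\}.$$
An adapted measure $\mu$ is \emph{$\pi$-adapted} if $Z^1_\mu(G,\pi)$ is dense in $Z^1(G,\pi)$.
\end{definition}

There is always a $\pi$-adapted measure (Lemma~\ref{Lem-Measure}). When $G$ is compactly generated, the adapted measures with a second moment used in \cite{Bek} satisfy $Z^1_\mu(G,\pi)=Z^1(G,\pi)$, so they are $\pi$-adapted for every $\pi$.

Let $\har(G,\pi)$ be the space of \emph{harmonic} cocycles, those $b\in Z^1_\mu(G,\pi)$ with $\int_G b\,d\mu=0$. The operator $\pi(\mu)=\int_G\pi(x)d\mu(x)$ is a self-adjoint contraction. For $\eps>0$, put
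$$e_\eps=\mathbf 1_{[1-\eps,1)}(\pi(\mu))\in\pi(G)'',\qquad \H_\eps=e_\eps\H.$$
The spaces $\H_\eps$ are $\M$-modules, and they decrease to $\{0\}$ as $\eps\to0$.

If $\tau$ is a faithful normal tracial state on a von Neumann algebra, $\dim_\tau$ denotes L\"uck's extension of the von Neumann dimension to arbitrary modules (see Section~\ref{SS:Modules}). Here is our main result.

\begin{theorem}\label{Theo1}
Let $G$ be a $\sigma$-compact locally compact group, $(\pi,\H)$ a unitary representation of $G$ on a separable Hilbert space, and $\mu$ a $\pi$-adapted measure. The following properties are equivalent:
\begin{itemize}
\item[(i)] $\pi$ is the linear part of an irreducible affine isometric action;
\item[(ii)] the irreducible cocycles form a dense $G_\delta$ subset of $Z^1(G,\pi)$;
\item[(iii)] every non-zero subrepresentation $\sigma$ of $\pi$ satisfies $H^1(G,\sigma)\neq0$, and $\dim_\tau H^1(G,\sigma)\geq1$ for every faithful normal tracial state $\tau$ on $\sigma(G)'$, if there is any;
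\item[(iv)] for every $\eps>0$, the $\M$-module $\har(G,\pi)\oplus\H_\eps$ has a separating vector.
\end{itemize}
\end{theorem}

Condition (iii) is easily seen to be necessary, so the theorem says that there is no other obstruction. For factor representations, it yields a version of \cite[Theorem 2]{Bek} in which unreduced cohomology replaces harmonic cocycles and both assumptions disappear.

\begin{corollary}\label{Cor1}
Let $G$ and $\pi$ be as in Theorem~\ref{Theo1}, and assume that $\M$ is a factor. Then $\pi$ is the linear part of an irreducible action if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\M$ is finite and $\dim_\tau H^1(G,\pi)\geq1$, where $\tau$ is its tracial state;
\item[(ii)] $\M$ is of type $I_\infty$ or $II_\infty$ and $\dim_\tau H^1(G,\sigma)=\infty$, where $\pi$ is written as an infinite multiple $\infty\sigma$ with $\sigma(G)'$ finite, and $\tau$ is the tracial state of $\sigma(G)'$;
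\item[(iii)] $\M$ is of type $III$ and $H^1(G,\pi)\neq0$.
\end{itemize}
\end{corollary}

\begin{remark}
(i) Separability of $\H$ is no restriction, since the range of an irreducible cocycle is $\sigma$-compact and spans a dense subspace.

\n (ii) The assumption on $G$ cannot be removed. In Section~\ref{S:Counter} we give a factor representation of an uncountable discrete group which satisfies Condition (iii) of Theorem~\ref{Theo1} but not Condition (i).
\end{remark}

Our second result concerns individual cocycles. For $b\in Z^1(G,\pi)$, consider the invariant subspaces
\begin{align*}
S(b)&=\bigcap\big\{\overline{\Span(b'(G))}:\ b'\in b+B^1(G,\pi)\big\},\\
\Sr(b)&=\bigcap\big\{\overline{\Span(b'(G))}:\ b'\in b+\overline{B^1(G,\pi)}\big\}.
\end{align*}
The cocycle $b$ is irreducible if and only if $S(b)=\H$ \cite[Proposition 2.1]{BPV}. On the other hand, it is $\Sr(b)$ which can be computed: for compactly generated $G$ and $\mu$ with a second moment, it is the closed span of the range of the harmonic cocycle in the reduced class of $b$ \cite[Theorem 1]{Bek}. We determine how far apart these two spaces can be.

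\begin{definition}
A unitary representation $\sigma$ of $G$ is \emph{properly infinite at $1_G$} if it has no non-zero invariant vector and there are isometries $V_n\in\sigma(G)''$ such that $\|\sigma(g)V_n-V_n\|\to0$ uniformly on compact subsets of $G$.
\end{definition}

\begin{theorem}\label{Theo2}
Let $G$ and $(\pi,\H)$ be as in Theorem~\ref{Theo1}.

\n (i) There is a largest subrepresentation $(\pi^\infty,\H^\infty)$ of $\pi$ which is properly infinite at $1_G$. The projection $z$ onto $\H^\infty$ is central in $\pi(G)''$. For every adapted measure, $1-z$ is the supremum of the central projections $y$ such that $ye_\eps$ is a finite projection of $\pi(G)''$ for some $\eps>0$.

\n (ii) For every $b\in Z^1(G,\pi)$, we have
$$\Sr(b)\subset S(b)\subset\Sr(b)+\H^\infty.$$

\n (iii) In every reduced cohomology class, the first inclusion is an equality for some cocycle, and the second one is an equality for a dense $G_\delta$ set of cocycles.
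\end{theorem}

We denote by $(\pi^\f,\H^\f)$ the orthogonal complement of $\pi^\infty$. By Theorem~\ref{Theo2}, the equality $S(b)=\Sr(b)$ holds for all $b$ if and only if $\pi^\infty=0$. In particular, the irreducibility criterion of \cite[Corollary 1]{Bek}, proved there for closed $B^1(G,\pi)$, is valid as soon as $\pi^\infty=0$.

\begin{remark}
(i) We have $\pi^\infty=0$ if $B^1(G,\pi)$ is closed, or if $\pi(G)''$ is finite. The same holds if $G$ is unimodular and $\pi$ is contained in a multiple of the regular representation $\lambda$. Indeed, if $\mu$ has a square integrable density, then $\lambda(\mu)^2$ has finite Plancherel trace, so $e_{1/2}$ is finite.

\n (ii) Let $\pi$ be a factor representation with almost invariant vectors and $\H^G=\{0\}$. The projections $e_\eps$ are then non-zero and decrease to $0$. In types $I$ and $III$ this forces them to be infinite. So $\pi=\pi^\infty$, and a generic cocycle in each reduced class is irreducible.

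\n (iii) In type $II$, both cases occur in the presence of almost invariant vectors. Let $\lambda$ be the regular representation of a countably infinite amenable ICC group $\Gamma$; then $\lambda^\infty=0$. Let $\sigma$ be a non-trivial irreducible representation of $\mathbb F_2$ with almost invariant vectors (see \cite[\S1]{Mar}). Then the representation $\sigma\otimes\lambda$ of $\mathbb F_2\times\Gamma$ is properly infinite at the trivial representation: for a product measure with full support and $\eps<1$, its projection $e_{2\eps}$ dominates the infinite projection $e_\eps\otimes e_\eps$.
\end{remark}

The action $\alpha_{\pi,b}$ has \emph{almost fixed points} if $b\in\overline{B^1(G,\pi)}$. It is \emph{evanescent}, in the sense of \cite{AIM} and \cite{Mar}, if $S(b)=\{0\}$. Evanescent actions have almost fixed points, and every action is the direct sum of an evanescent action and an irreducible one \cite{AIM}. Questions (Q1) and (Q2) of \cite{Mar} ask when almost fixed points imply evanescence, and when this decomposition is unique. The groups for which this always happens are characterized there. For a given linear part, \cite[Theorem C]{Mar} provides sufficient conditions: finiteness of $\pi(G)''$ for (Q1), and finiteness of $\pi(G)'$ or of $\pi(G)''$ for (Q2). Items (iii) and (iv) below give the exact conditions.

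\begin{corollary}\label{Cor2}
Let $G$, $(\pi,\H)$ and $\mu$ be as in Theorem~\ref{Theo1}.

\n (i) $\pi$ is the linear part of an irreducible action if and only if $\har(G,\pi^\f)$ has a separating vector for $\pi^\f(G)'$.

\n (ii) $\pi$ is the linear part of an irreducible action with almost fixed points if and only if $\pi=\pi^\infty$.

\n (iii) Every action with linear part $\pi$ and almost fixed points is evanescent if and only if $\pi^\infty=0$.

\n (iv) Every action with linear part $\pi$ has a unique decomposition into an evanescent part and an irreducible part if and only if $\pi^\infty(G)'$ is a finite von Neumann algebra (possibly zero).
\end{corollary}

Finally, the existence problem over the real numbers reduces to Theorem~\ref{Theo1}.

\begin{theorem}\label{Theo3}
Let $\pi$ be an orthogonal representation of a $\sigma$-compact locally compact group $G$ on a separable real Hilbert space. Then $\pi$ is the linear part of an irreducible action if and only if its complexification $\pi_\CC$ is. In this case, the irreducible cocycles form a dense $G_\delta$ subset of $Z^1(G,\pi)$.
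\end{theorem}

The proofs rest on approximating the non-Hausdorff module $H^1(G,\pi)$ by the Hilbert modules $\har(G,\pi)\oplus\H_\eps$. Each of them bounds the size of $H^1(G,\pi)$ from above (Proposition~\ref{Pro-Transfer}). Conversely, if they all have separating vectors, a Baire category argument produces irreducible cocycles. This argument uses a quantitative form of a density theorem of Dixmier and Mar\'echal \cite{DM}, with constants independent of the module. The Hilbert module point of view is taken from \cite{Bek}. The use of $Z^1_\mu(G,\pi)$ with varying $\mu$, and of the polar decomposition of the coboundary map, is taken from \cite{Mar}.

\section{Almost harmonic cocycles as a Hilbert module}

In this section and the next, $G$ is $\sigma$-compact and $\H$ is separable. We abbreviate $Z^1(G,\pi)$, $Z^1_\mu(G,\pi)$, $B^1(G,\pi)$ to $Z^1$, $Z^1_\mu$, $B^1$. The symbol $\overline{B^1}$ always denotes the closure in $Z^1$. For a compact set $Q\subset G$, put $\|b\|_Q=\sup_{x\in Q}\|b(x)\|$.

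\subsection{Square integrable cocycles}

By the Kakutani--Kodaira theorem \cite[Theorem 2.B.6]{CH}, the kernel of $\pi$ contains a compact normal subgroup $N$ of $G$ with $G/N$ second countable. A cocycle restricts on $N$ to a bounded homomorphism into $\H$, so it vanishes on $N$ and factors through $G/N$. Therefore $Z^1$ and the spaces $Z^1_\mu$ are separable.

The following facts are essentially known (see \cite[Lemma 2.1]{EO} and \cite[\S2.8]{Mar}). We include the short proofs.

\begin{lemma}\label{Lem-Measure}
Let $\mu$ be an adapted measure.

\n (i) For every compact set $Q$, there is a constant $C_Q$ with $\|b\|_Q\leq C_Q\|b\|_\mu$ for all $b\in Z^1$. Hence $Z^1_\mu$ is a Hilbert space, continuously included in $Z^1$.

\n (ii) Let $\mathcal S\subset Z^1$ be countable and pointwise bounded. There is an adapted measure $\nu$, dominated by a multiple of $\mu$, such that $\mathcal S\subset Z^1_\nu$ and every sequence in $\mathcal S$ which converges in $Z^1$ converges in $Z^1_\nu$.

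\n (iii) There exists a $\pi$-adapted measure.
\end{lemma}

\begin{proof}
(i) The cocycle relation gives $\|b\|_{\mu^{*n}}\leq n\|b\|_\mu$. Choose a non-zero positive measure $\mu_0\leq\mu$ with bounded, compactly supported density, and let $\check\mu_0$ be its image under inversion. Then $\mu_0*\check\mu_0\leq\mu^{*2}$ has a continuous, compactly supported density $h$ with $h(e)>0$. Every $g\in G$ lies in the support of some $\mu^{*n}$. The density of $\mu^{*(n+2)}$ then dominates the continuous function $\mu^{*n}*h$, which is positive at $g$. So, on each compact set, the Haar integral of $\|b\|^2$ is at most a constant times $\|b\|_\mu^2$. The inequality follows by integrating $\|b(g)\|\leq\|b(gx)\|+\|b(x)\|$ over $x$ in a compact neighbourhood of $e$. Together with Fatou's lemma, it implies completeness.

(ii) The function $F(g)=\sup_{b\in\mathcal S}\|b(g)\|$ is finite, Borel and symmetric. Take $\nu$ proportional to $(1+F^2)^{-1}\mu$ and use dominated convergence.

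(iii) Adapted measures exist because Haar measure is $\sigma$-finite. Take a dense sequence $(b_n)$ in $Z^1$ and scalars $t_n>0$ with $t_nb_n\to0$, and apply (ii) to $\{t_nb_n\}$.
\end{proof}

\subsection{Hilbert modules}\label{SS:Modules}

A \emph{Hilbert $\M$-module} is a separable Hilbert space with a normal unital representation of $\M$. We write $\L\precsim\K$ if there is an isometric $\M$-linear map $\L\to\K$. By polar decomposition, this holds as soon as there is a bounded $\M$-linear map $\L\to\K$ which is injective, or one $\K\to\L$ with dense range. For a vector $\xi$, we put $\omega_\xi(T)=\langle T\xi,\xi\rangle$. We fix a faithful normal state $\varphi$ on $\M$.

We use the comparison theory of projections \cite[Chapter 6]{KR} and the following standard facts.

\smallskip
\n (a) Let $L^2(\M)$ be the standard form of $\M$ \cite{Haa}, an $\M$-bimodule. Its closed left submodules are the spaces $L^2(\M)p$, for projections $p\in\M$, and $pL^2(\M)p\cong L^2(p\M p)$. If $\omega_\xi$ has support $p$, then $\overline{\M\xi}\cong L^2(\M)p$. In particular, $\K$ has a separating vector if and only if $L^2(\M)\precsim\K$.

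\n (b) Let $\xi_0$ be a separating vector and $\mathcal P\subset\overline{\M\xi_0}$ its natural cone, which contains $\xi_0$. Every normal positive functional is $\omega_\xi$ for a unique $\xi\in\mathcal P$, and $\|\xi-\eta\|^2\leq\|\omega_\xi-\omega_\eta\|$ for $\xi,\eta\in\mathcal P$ \cite[Lemma 2.10]{Haa}.

\n (c) If a von Neumann algebra has a cyclic vector, then its cyclic vectors are dense \cite{DM}. Applied to the commutant, this shows that the set of separating vectors of a Hilbert module is empty or dense.

\n (d) A faithful Hilbert module $\K$ on which the commutant of $\M$ is properly infinite has a separating vector. Indeed, $\K\cong\K\oplus\K\oplus\cdots$, and $(2^{-n}\xi_n)_n$ is separating if $(\xi_n)$ is dense in the unit ball of $\K$.

\n (e) Let $\N$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A finitely generated projective $\N$-module has the form $\N^kr$ for a projection $r\in M_k(\N)$, and its dimension is $\sum_i\tau(r_{ii})$. The dimension $\dim_\tau V$ of an arbitrary module $V$ is the supremum of the dimensions of its finitely generated projective submodules. It is additive on short exact sequences \cite[Theorem 6.7]{Lue}. For a projection $q\in\N$, we have
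$$\dim_\tau L^2(\N)q=\tau(q).$$
Indeed, each element of $L^2(\N)q/\N q$ is annihilated by a sequence of projections increasing to $1$, so this quotient has no non-zero projective submodule.

\smallskip
The point of the next lemma is that its constants do not depend on the module.

\begin{lemma}\label{Lem-Perturb}
Let $\K$ be a Hilbert $\M$-module with a separating vector. For all $\eta\in\K$ and $\delta>0$, there exists $\eta'\in\K$ with
$$\|\eta'-\eta\|\leq2\delta\qquad\text{and}\qquad\omega_{\eta'}=\omega_\eta+\delta^2\varphi.$$
\end{lemma}

\begin{proof}
Let $\xi_0\in\K$ be separating, and let $\eta'$ be the vector in the natural cone of $\xi_0$ which represents $\omega_\eta+\delta^2\varphi$. By (b),
$$\|\eta'-\eta\|\leq\|\xi_0-\eta\|+\big(\delta^2+\|\omega_\eta-\omega_{\xi_0}\|\big)^{1/2}.$$
By (c), we can take $\xi_0$ so close to $\eta$ that this is at most $2\delta$.
\end{proof}

\begin{lemma}\label{Lem-Small}
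Let $\K$ be a Hilbert $\M$-module without separating vector. There are a non-zero central projection $y$ and a finite projection $q\leq y$ in $\M$, with $q\neq y$, such that $y\K\cong L^2(\M)q$.
\end{lemma}

\begin{proof}
Call a central projection $s$ good if $s\K$ has a separating vector for $s\M$. A maximal orthogonal family of non-zero good projections is countable, so its sum $s$ is good. Thus $y=1-s$ is non-zero and dominates no non-zero good projection. By (a) and the comparison theorem, $y\K\precsim yL^2(\M)$. So $y\K\cong L^2(\M)q$ with $q\leq y$, and $q\neq y$ because $y$ is not good. If $q$ were infinite, there would be a non-zero central projection $y'\leq y$ such that $y'q$ is properly infinite with central support $y'$. By (d), $y'$ would be good.
\end{proof}

\subsection{Almost harmonic cocycles}

Let $\mu$ be adapted. The space $Z^1_\mu$ is a Hilbert $\M$-module, and the map $\partial:\H\to Z^1_\mu$, $v\mapsto\partial_v$, is bounded and $\M$-linear. Its kernel is $\H^G$. Since $\mu$ is symmetric and $\pi(x^{-1})b(x)=-b(x^{-1})$, we have
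$$\partial^*b=-2\int_Gb\,d\mu,\qquad\partial^*\partial=2(1-\pi(\mu)).$$
Let $\partial=U|\partial|$ be the polar decomposition. Then $U$ restricts to an $\M$-linear isometry from $(\H^G)^\perp$ onto the closure of $B^1$ in $Z^1_\mu$. This closure is contained in $\overline{B^1}$, and its orthogonal complement is $\har(G,\pi)$.

For $\eps>0$, we define the module of \emph{$\eps$-harmonic cocycles} by
$$\hare=\har(G,\pi)\oplus U\H_\eps\subset Z^1_\mu.$$
It is isomorphic to the module in Theorem~\ref{Theo1}(iv). Put $f_\eps=\mathbf 1_{(-\infty,1-\eps)}(\pi(\mu))$, so that $\H=\H^G\oplus\H_\eps\oplus f_\eps\H$. The operator $|\partial|$ is at most $\sqrt{2\eps}$ on $\H_\eps$ and at least $\sqrt{2\eps}$ on $f_\eps\H$. Hence we have an orthogonal decomposition
\begin{equation}\label{Eq-Dec}
Z^1_\mu=\hare\oplus W_\eps,\qquad W_\eps:=Uf_\eps\H=\partial(f_\eps\H)\subset B^1,
\end{equation}
and the orthogonal projection $P_\eps$ onto $\hare$ satisfies
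\begin{equation}\label{Eq-Small}
\|P_\eps\partial_v\|_\mu\leq\sqrt{2\eps}\,\|v\|\qquad\text{for all } v\in\H.
\end{equation}

For a projection $p\in\M$, let $\pi_p$ be the subrepresentation of $\pi$ on $p\H$. We have $\pi_p(G)'=p\M p$, $Z^1(G,\pi_p)=pZ^1$ and $B^1(G,\pi_p)=B^1\cap pZ^1$.

If $Z^1_\mu=Z^1$, then \eqref{Eq-Dec} shows that $H^1(G,\pi)$ is a quotient of $\hare$. The following substitute holds in general.

\begin{proposition}\label{Pro-Transfer}
Let $\mu$ be $\pi$-adapted, $\eps>0$, and $p\in\M$ a projection.

\n (i) For every finitely generated submodule $X$ of $Z^1$, there is an $\M$-linear map $\Phi:X\to\hare$ with $\ker\Phi\subset B^1$.

\n (ii) If $p\,\hare=0$, then $H^1(G,\pi_p)=0$.

\n (iii) If $\tau$ is a faithful normal tracial state on $p\M p$, then
$$\dim_\tau H^1(G,\pi_p)\leq\dim_\tau p\,\hare.$$
\end{proposition}

\begin{proof}
(i) Choose a compact set $Q$ with $\mu(G\setminus Q)\leq\eps/4$. For $v\in f_\eps\H$,
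$$\|\partial_v\|_Q^2\geq\|\partial_v\|_\mu^2-4\mu(G\setminus Q)\|v\|^2\geq\eps\|v\|^2.$$
It follows that $W_\eps$ is closed in $Z^1$.

Each of the finitely many generators of $X$ is the limit in $Z^1$ of a sequence from $Z^1_\mu$. By Lemma~\ref{Lem-Measure}(ii), these sequences converge in $Z^1_\nu$ for some adapted $\nu$ dominated by a multiple of $\mu$. The inclusion $Z^1_\mu\to Z^1_\nu$ is bounded, and the closure $Y$ of its range contains $X$. By Lemma~\ref{Lem-Measure}(i), $W_\eps$ is closed in $Y$, so $Y/W_\eps$ is a Hilbert $\M$-module. By \eqref{Eq-Dec}, the natural map $\hare\to Y/W_\eps$ has dense range. Therefore $Y/W_\eps\precsim\hare$, and we take for $\Phi$ the composition $X\to Y/W_\eps\to\hare$.

(ii) Let $b\in pZ^1$ and $X=\M b$. Then $\Phi(b)=p\Phi(b)=0$, so $b\in B^1$.

(iii) Let $V$ be a finitely generated projective submodule of $H^1(G,\pi_p)$. Its inclusion lifts to a $p\M p$-linear map $s:V\to pZ^1$. Apply (i) to the $\M$-module generated by $s(V)$. Then $\Phi\circ s$ is an injective $p\M p$-linear map from $V$ to $p\,\hare$.
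\end{proof}

\section{Proofs of the main results}

\subsection{The set of irreducible cocycles}\label{SS:Irr}

For $b\in Z^1$, consider the left ideals
$$\I(b)=\{T\in\M:Tb\in B^1\}\ \subset\ \J(b)=\{T\in\M:Tb\in\overline{B^1}\}.$$
The first one is the reduction ideal of \cite{Mar}. Let $r_0(b)$ be the supremum of the projections in $\I(b)$. If $T\in\I(b)$, then $\I(b)$ contains the spectral projections $\mathbf 1_{[t,\infty)}(T^*T)$ for $t>0$, and so $T=Tr_0(b)$. Thus the weak closure of $\I(b)$ is $\M r_0(b)$.

If a bounded net $T_i$ converges strongly to $T$, then $T_ib\to Tb$ in $Z^1$. So $\J(b)$ is $\sigma$-weakly closed, and $\J(b)=\M r(b)$ for a projection $r(b)\geq r_0(b)$.

The closed span of the range of a cocycle is $\pi(G)$-invariant. Moreover, a projection $p\in\M$ belongs to $\I(b)$ if and only if $pb'=0$ for some $b'\in b+B^1$; for the direct implication, take $b'=b-pb$. The same holds for $\J(b)$ and $\overline{B^1}$. Therefore
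\begin{equation}\label{Eq-S}
S(b)=(1-r_0(b))\H,\qquad\Sr(b)=(1-r(b))\H.
\end{equation}
The smallest closed invariant affine subspace containing a point $v$ is $v+\overline{\Span((b+\partial_v)(G))}$. We thus recover the criterion of \cite{BPV}:
\begin{equation}\label{Eq-Irr}
b\text{ is irreducible}\iff S(b)=\H\iff\I(b)=\{0\}.
\end{equation}
This argument also applies to orthogonal representations. Similarly, $S(b)=\{0\}$ means that $\I(b)$ is weakly dense, which is the definition of evanescence in \cite{Mar}.

We will use two consequences of \eqref{Eq-Irr}. If $b$ is irreducible, then $pb$ is irreducible for $\pi_p$, for every projection $p\in\M$. If $y$ is a central projection, and $yb$ and $(1-y)b$ are irreducible for $\pi_y$ and $\pi_{1-y}$, then $b$ is irreducible.

For $n\geq1$, let $F_n$ be the set of $b\in Z^1$ for which there are $T\in\M$ and $v\in\H$ with
\begin{equation}\label{Eq-Fn}
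0\leq T\leq1,\qquad\varphi(T)\geq1/n,\qquad\|v\|\leq n,\qquad Tb=\partial_v.
\end{equation}

\begin{proposition}\label{Pro-Baire}
(i) Each $F_n$ is closed in $Z^1$, and the set of irreducible cocycles is the complement of $\bigcup_nF_n$.

\n (ii) Let $\mu$ be adapted, and let $\eps,\delta>0$ satisfy $n^2\sqrt{2\eps}<\delta$. Let $\K$ be a closed submodule of $\hare$ with a separating vector. Then, for every $b\in Z^1_\mu$, there exists $c\in\K$ with $\|c\|_\mu\leq2\delta$ and $b+c\notin F_n$.
\end{proposition}

\begin{proof}
(i) A non-zero left ideal contains a non-zero positive contraction, so the second assertion follows from \eqref{Eq-Irr}. Let $b_k\in F_n$ converge to $b$, with $T_k$ and $v_k$ as in \eqref{Eq-Fn}. After passing to a subsequence, $T_k\to T$ $\sigma$-weakly and $v_k\to v$ weakly. For each $g\in G$, we then have $T_kb_k(g)\to Tb(g)$ and $\partial_{v_k}(g)\to\partial_v(g)$ weakly. So $b$, $T$ and $v$ satisfy \eqref{Eq-Fn}.

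(ii) Let $P$ be the orthogonal projection of $Z^1_\mu$ onto $\K$, which is $\M$-linear. Apply Lemma~\ref{Lem-Perturb} to $\eta=Pb$ and put $c=\eta'-\eta$, so that $P(b+c)=\eta'$. Suppose that $b+c\in F_n$, with $T$ and $v$ as in \eqref{Eq-Fn}. Applying $P$, we get $T\eta'=P\partial_v$. Since $P\leq P_\eps$, inequality \eqref{Eq-Small} gives
$$\frac\delta n\leq\delta\varphi(T)\leq\delta\varphi(T^2)^{1/2}\leq\|T\eta'\|_\mu=\|P\partial_v\|_\mu\leq n\sqrt{2\eps}.$$
This contradicts the assumption on $\eps$ and $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{Theo1}}\label{SS:Theo1}

It is clear that (ii) implies (i).

\smallskip
\n\emph{(i) implies (iii).} Let $b$ be irreducible and $p\in\M$ a non-zero projection. By \eqref{Eq-Irr}, the map $T\mapsto[Tb]$ embeds the free module $p\M p$ in $H^1(G,\pi_p)$. This gives both conditions in (iii).

\smallskip
\n\emph{(iii) implies (iv).} Suppose that $\K=\hare$ has no separating vector, for some $\eps$. Let $y$ and $q$ be given by Lemma~\ref{Lem-Small}, and let $y_0\leq y$ be the central support of $q$. There are two cases.

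\n$\bullet$ \emph{First case:} $y_0\neq y$. Then $p=y-y_0$ is non-zero and $p\K=0$. By Proposition~\ref{Pro-Transfer}(ii), $H^1(G,\pi_p)=0$.

\n$\bullet$ \emph{Second case:} $y_0=y$. Then $y\M$ is semifinite, so there is a non-zero finite projection $q'\leq y-q$. The projection $p=q+q'$ is finite, and
$$p\K\cong pL^2(\M)q\cong L^2(p\M p)q.$$
Let $\tau$ be a faithful normal tracial state on $p\M p$. By Proposition~\ref{Pro-Transfer}(iii) and (e), $\dim_\tau H^1(G,\pi_p)\leq\tau(q)<1$.

In both cases, (iii) fails.

\smallskip
\n\emph{(iv) implies (ii).} Fix $n$. Given $\delta>0$, choose $\eps$ with $n^2\sqrt{2\eps}<\delta$ and apply Proposition~\ref{Pro-Baire}(ii) with $\K=\hare$. This shows that the open subset $Z^1_\mu\setminus F_n$ of the Hilbert space $Z^1_\mu$ is dense. By Baire's theorem, the irreducible cocycles in $Z^1_\mu$ are dense in $Z^1_\mu$. As $\mu$ is $\pi$-adapted, they are dense in $Z^1$. The set of all irreducible cocycles is a $G_\delta$ by Proposition~\ref{Pro-Baire}(i).\qed

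\subsection{Proof of Corollary~\ref{Cor1}}

Assume that there is an irreducible cocycle $b$. If $\M$ is finite or of type $III$, the stated condition is part of Theorem~\ref{Theo1}(iii). In the remaining case, write $b=(b_1,b_2,\dots)$ with $b_i\in Z^1(G,\sigma)$. Suppose that $\sum_{i=1}^kT_ib_i$ is a coboundary, with $T_i\in\sigma(G)'$. The matrix with first row $(T_1,\dots,T_k,0,\dots)$ and all other rows zero belongs to $\I(b)$, so all $T_i$ vanish. Thus $H^1(G,\sigma)$ contains free modules of every finite rank.

Assume now that there is no irreducible cocycle, and fix a $\pi$-adapted $\mu$. By Theorem~\ref{Theo1} and Lemma~\ref{Lem-Small}, we have $\hare\cong L^2(\M)q$ for some $\eps$ and some finite projection $q\neq1$. We apply Proposition~\ref{Pro-Transfer}. If $\M$ is finite, then $\dim_\tau H^1(G,\pi)\leq\tau(q)<1$. If $\M$ is of type $III$, then $q=0$ and $H^1(G,\pi)=0$. In the remaining case, write $\sigma=\pi_p$. For some integer $k$, the projection $q$ is subequivalent to a sum of $k$ orthogonal copies of $p$. Hence $p\,\hare\precsim L^2(p\M p)^k$ and $\dim_\tau H^1(G,\sigma)\leq k$.\qed

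\subsection{Proof of Theorem~\ref{Theo2}}

(i) Fix an adapted measure $\mu$, and define $1-z$ as the supremum in the statement. We first prove:

\smallskip
\n$(*)$ \emph{If $\L$ is a Hilbert $\M$-module with $\L\precsim\H_\eps$ for all $\eps>0$, then $(1-z)\L=0$.}
\smallskip

Let $y$ be a central projection with $e:=ye_{\eps_0}$ finite. Let $\tau$ be a faithful normal finite trace on $e\,\pi(G)''e$. For $\eps\leq\eps_0$, the module $y\L$ is isomorphic to the range of a projection $q_\eps\leq ye_\eps$ in $\M'=\pi(G)''$. The projections $q_\eps$ are mutually equivalent, so they have the same trace. As $\tau(ye_\eps)\to0$, this trace is zero, and $y\L=0$. Taking the supremum over $y$ proves $(*)$.

Next we show that $\pi_z$ is properly infinite at $1_G$. We may assume that $z\neq0$. For every non-zero central projection $y\leq z$ and every $\eps$, the projection $ye_\eps$ is infinite. Hence
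\begin{equation}\label{Eq-PI}
ze_\eps\text{ is properly infinite, with central support }z.
\end{equation}
The projection onto $\H^G$ is central and orthogonal to $e_\eps$, so it is orthogonal to $z$. Since $\H$ is separable, properly infinite projections with the same central support are equivalent \cite[Corollary 6.3.5]{KR}. So there are $V_n\in\pi(G)''$ with $V_n^*V_n=z$ and $V_nV_n^*=ze_{1/n}$. By Lemma~\ref{Lem-Measure}(i),
$$\sup_{g\in Q}\|\pi(g)V_n-V_n\|\leq C_Q\sqrt{2/n}$$
for every compact set $Q$, as required.

Conversely, assume that $\pi_p$ is properly infinite at $1_G$, and let $y$ be the central support of $p$. Restriction is an isomorphism $\pi_y(G)''\to\pi_p(G)''$, so $\pi_y$ is also properly infinite at $1_G$. Let $V_n\in\pi_y(G)''$ be the corresponding isometries. For fixed $\eps$,
$$\|f_\eps V_n\|\leq\eps^{-1}\|(1-\pi(\mu))V_n\|\longrightarrow0.$$
As $\pi_y$ has no non-zero invariant vector, $V_n=e_\eps V_n+f_\eps V_n$. So, for large $n$, the $\M$-linear map $e_\eps V_n:y\H\to\H_\eps$ is injective. By $(*)$, $p\leq y\leq z$. This proves (i). In particular, $z$ does not depend on $\mu$.

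\smallskip
(ii) Put $p=r(b)-r_0(b)$. By \eqref{Eq-S}, we have to show that $p\leq z$. Since $pb\in\overline{B^1}$, Lemma~\ref{Lem-Measure}(ii) provides an adapted measure $\mu$ such that $pb$ lies in the closure of $B^1$ in $Z^1_\mu$. We use this measure to define $U$, $e_\eps$ and $f_\eps$. Then $pb=U\xi$ for a vector $\xi\perp\H^G$ with $p\xi=\xi$.

Let $\eps>0$ and $T\in\M$. If $Te_\eps\xi=0$, then $Tpb=Uf_\eps T\xi$ is a coboundary, by \eqref{Eq-Dec}. So $Tp\in\I(b)$, and $Tp=Tp\,r_0(b)=0$. Conversely, $Tp=0$ implies $Te_\eps\xi=0$. Thus $\omega_{e_\eps\xi}$ has support $p$, and $L^2(\M)p\precsim\H_\eps$ by (a). This holds for every $\eps$, so $(*)$ gives $(1-z)p=0$.

\smallskip
(iii) The space $\Sr(b)$ depends only on the reduced class $X=b+\overline{B^1}$. The cocycle $(1-r(b))b$ belongs to $X$ and takes its values in $\Sr(b)$. So the first inclusion is an equality for it.

By (ii), the second inclusion is an equality for $b'\in X$ if and only if $\H^\infty\subset S(b')$, that is, if and only if $zb'$ is irreducible for $\pi^\infty$. As $X$ is the product of the reduced classes of $zb$ and $(1-z)b$, we may assume that $z=1$. Since $X$ is closed in $Z^1$, it is a Baire space. So it suffices to show that $X\setminus F_n$ is dense in $X$ for each $n$.

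Let $b'\in X$, and choose an adapted $\mu$ with $b'\in Z^1_\mu$. By \eqref{Eq-PI} and (d), the module $\K=U\H_\eps$ has a separating vector for every $\eps$. It is contained in $\overline{B^1}$. Proposition~\ref{Pro-Baire}(ii) therefore gives cocycles $c\in\overline{B^1}$, with $\|c\|_\mu$ arbitrarily small, such that $b'+c\notin F_n$. We conclude by Lemma~\ref{Lem-Measure}(i).\qed

\subsection{Proof of Corollary~\ref{Cor2}}

If $b\in\overline{B^1}$, then $\Sr(b)=\{0\}$. By Theorem~\ref{Theo2}, we have $S(b)\subset\H^\infty$ for all such $b$, with equality for some of them. This proves (ii) and (iii).

\smallskip
(i) A separating vector of $\har(G,\pi^\f)$ is irreducible for $\pi^\f$, because a harmonic coboundary is zero. Adding an irreducible cocycle for $\pi^\infty$, which exists by (ii), we obtain an irreducible cocycle for $\pi$.

Conversely, assume that $\pi$ has an irreducible cocycle. By Section~\ref{SS:Theo1}, there is an irreducible $b$ in $Z^1_\mu$. Theorem~\ref{Theo2}(ii) gives $\H^\f\subset\Sr(b)$. The orthogonal projection $b_0$ of $b$ onto $\har(G,\pi)$ lies in $b+\overline{B^1}$, so the closed span of $b_0(G)$ contains $\H^\f$. Hence $(1-z)b_0\in\har(G,\pi^\f)$ is separating.

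\smallskip
(iv) A decomposition of $\alpha_{\pi,b}$ is given by a projection $q\in\M$ such that $qb$ is evanescent for $\pi_q$ and $(1-q)b$ is irreducible for $\pi_{1-q}$. The projection $r_0(b)$ has this property, and every such $q$ satisfies $q\leq r_0(b)$ \cite[Proposition 4.3]{Mar}.

Let $q$ be such a projection, and put $p=r_0(b)-q$. Then $pb\in\overline{B^1}$, and $pb$ is irreducible for $\pi_p$ since $p\leq1-q$. By (ii), $p\leq z$. So $(1-z)q=(1-z)r_0(b)$ is uniquely determined. The projection $zq$ gives a decomposition of $\alpha_{\pi^\infty,zb}$. If $\pi^\infty(G)'$ is finite, this decomposition is unique by \cite[Theorem C(ii)]{Mar}.

For the converse, we adapt a device from the proof of \cite[Theorem B]{Mar}. If $\pi^\infty(G)'$ is not finite, it contains infinitely many non-zero, orthogonal, equivalent projections. So $\pi$ has a subrepresentation $\sigma\otimes1$ on a subspace $\L\otimes\ell^2$, where $\sigma\neq0$ is properly infinite at $1_G$. By (ii), there is an irreducible cocycle $b\in\overline{B^1(G,\sigma)}$. Let $(Q_n)$ be an increasing sequence of compact sets whose interiors cover $G$. We can write $b=\sum_{n\geq1}d_n$ with $d_n\in B^1(G,\sigma)$ and $\|d_n\|_{Q_n}\leq4^{-n}$ for $n\geq2$. With $(\delta_n)$ the standard basis of $\ell^2$, the series
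$$c=\sum_{n\geq1}2^nd_n\otimes\delta_n$$
converges in $Z^1(G,\pi)$. If $x\in\ell^2$ is finitely supported, the projection of $c$ onto $\L\otimes x$ is a coboundary. Hence $c$ is evanescent, and $q=1$ gives a decomposition of $\alpha_{\pi,c}$.

Let $a=\sum_n2^{-n}\delta_n$, and let $p$ be the projection onto $\L\otimes a$. Then $pc=\|a\|^{-2}\,b\otimes a$ is irreducible for $\pi_p$. The finitely supported vectors $\delta_n-2\delta_{n+1}$ span a dense subspace of $a^\perp$, so $(1-p)c$ is evanescent for $\pi_{1-p}$. Thus $q=1-p$ gives a second decomposition.\qed

\subsection{Proof of Theorem~\ref{Theo3}}

We apply the previous notation to $\pi_\CC$, and denote by a bar the complex conjugation of vectors, cocycles and operators. Then $\M=\pi(G)'+i\pi(G)'$, and $Z^1(G,\pi)$ is the set of real elements of $Z^1(G,\pi_\CC)$. For real $b$ and $T_1,T_2\in\pi(G)'$, the cocycle $(T_1+iT_2)b$ is a coboundary if and only if $T_1b$ and $T_2b$ are. By \eqref{Eq-Irr}, $b$ is irreducible for $\pi$ if and only if it is irreducible for $\pi_\CC$. This proves one implication.

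Assume that $\pi_\CC$ has an irreducible cocycle, and let $\mu$ be $\pi_\CC$-adapted. Each module $\K=\hare$ is stable under conjugation and has a separating vector, by Theorem~\ref{Theo1}. Call a functional $\omega$ real if $\omega(\overline T)=\overline{\omega(T)}$ for all $T$. Thus $\omega_\xi$ is real if and only if $\omega_{\bar\xi}=\omega_\xi$. We choose the state $\varphi$ to be real. We claim that, in Lemma~\ref{Lem-Perturb}, the vector $\eta'$ can be chosen real when $\eta\in\K$ is real.

We first show that $\eta$ is a limit of real separating vectors. Lemma~\ref{Lem-Perturb} gives vectors $\xi$, arbitrarily close to $\eta$, with $\omega_\xi$ real and faithful. Fix such a $\xi$. For $|\lambda|=1$, put $I_\lambda=\{T\in\M:T\bar\xi=\lambda T\xi\}$. For $T\in I_\lambda$ and $T'\in I_{\lambda'}$, we have
$$\langle T\xi,T'\xi\rangle=\langle T\bar\xi,T'\bar\xi\rangle=\lambda\overline{\lambda'}\langle T\xi,T'\xi\rangle.$$
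So the subspaces $I_\lambda\xi$ are mutually orthogonal. As $\K$ is separable and $\xi$ is separating, $I_\lambda=\{0\}$ for all but countably many $\lambda$. The real vector $\frac12(e^{it}\xi+e^{-it}\bar\xi)$ has annihilator $I_{-e^{2it}}$. It is therefore separating for arbitrarily small values of $t$, and its distance to $\eta$ is at most $\|e^{it}\xi-\eta\|$.

We can thus take $\xi_0$ real in the proof of Lemma~\ref{Lem-Perturb}. Conjugation preserves $\overline{\M\xi_0}$ and commutes with the map $T\xi_0\mapsto T^*\xi_0$, so it preserves the natural cone of $\xi_0$. The vectors $\eta'$ and $\overline{\eta'}$ lie in this cone and define the same functional. By (b) they are equal, which proves the claim.

Consequently, in Proposition~\ref{Pro-Baire}(ii) with $\K=\hare$, the cocycle $c$ can be chosen real when $b$ is real. By Baire's theorem, the irreducible cocycles are dense in the real part of $Z^1_\mu(G,\pi_\CC)$, which is dense in $Z^1(G,\pi)$. The irreducible cocycles in $Z^1(G,\pi)$ form a $G_\delta$ set by Proposition~\ref{Pro-Baire}(i).\qed

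\section{A counterexample without $\sigma$-compactness}\label{S:Counter}

Let $V$ be a complex Hilbert space with orthonormal basis $(v_k)_{k\geq1}$. The product $A=V^{\NN}$ is a module over $\B(V)$, acting on each coordinate. Let $G=A\rtimes U(V)$, with the discrete topology. Let $\sigma$ be the irreducible representation of $G$ on $V$ given by $\sigma(a,u)=u$.

\begin{proposition}
The representation $\pi=\sigma\otimes1$ on $V\otimes\ell^2$ satisfies Condition (iii) of Theorem~\ref{Theo1}, but it is not the linear part of an irreducible action.
\end{proposition}

\begin{proof}
The cocycles $b_n(a,u)=a_n$ are linearly independent modulo coboundaries, since coboundaries vanish on $A$. The criterion \eqref{Eq-Irr} holds for any group, and shows that $(b_1,\dots,b_k)$ is irreducible for $k\sigma$. The non-zero subrepresentations of $\pi$ are equivalent either to some $k\sigma$ or to $\pi$. As $H^1(G,\pi)\neq0$ and $\pi(G)'$ has no tracial state, Condition (iii) holds.

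Let $b\in Z^1(G,\pi)$. The element $-1$ is central in $U(V)$, which gives $b(u)=\frac12(1-\pi(u))b(-1)$ for $u\in U(V)$. After subtracting a coboundary, we may assume that $b$ vanishes on $U(V)$. Then $b(a,u)=\beta(a)$, where $\beta:A\to V\otimes\ell^2$ is additive and $U(V)$-equivariant. Every element of $\B(V)$ is a finite sum of unitaries, so $\beta$ is $\B(V)$-linear.

For $v\in V$ and $x\in\CC^{\NN}$, write $v\otimes x=(x_nv)_n\in A$. Applying rank one operators, we see that $\beta(v\otimes x)=v\otimes f(x)$ for a linear map $f:\CC^{\NN}\to\ell^2$. Let $P_k$ be the projection of $V$ onto $\CC v_k$.

We claim that the range $E$ of $f$ is finite dimensional. Otherwise, for every $k$, there is $x^{(k)}\in\CC^{\NN}$ whose first $k$ coordinates vanish and with $\|f(x^{(k)})\|=1$. The sum $a=\sum_kv_k\otimes x^{(k)}$ is finite in each coordinate, so it defines an element of $A$. For every $k$, we have
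$$\|(P_k\otimes1)\beta(a)\|=\|\beta(v_k\otimes x^{(k)})\|=1,$$
which is impossible for a vector of $V\otimes\ell^2$.

For all $a\in A$ and all $k$, we have $(P_k\otimes1)\beta(a)=\beta(P_ka)\in V\otimes E$. So $b$ takes its values in the proper closed invariant subspace $V\otimes E$, and $\alpha_{\pi,b}$ is not irreducible.
\end{proof}

\begin{thebibliography}{BPV}

\bibitem[AIM]{AIM} Y. Arano, Y. Isono, A. Marrakchi, \emph{Ergodic theory of affine isometric actions on Hilbert spaces}, Geom. Funct. Anal. 31 (2021); arXiv:1911.04272.

\bibitem[Bek]{Bek} B. Bekka, \emph{Harmonic cocycles, von Neumann algebras, and irreducible affine isometric actions}, arXiv:1612.08944.

\bibitem[BPV]{BPV} B. Bekka, T. Pillon, A. Valette, \emph{Irreducible affine isometric actions on Hilbert spaces}, M\"unster J. Math. 9 (2016); arXiv:1411.2267.

\bibitem[CH]{CH} Y. Cornulier, P. de la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, 2016.

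\bibitem[DM]{DM} J. Dixmier, O. Mar\'echal, \emph{Vecteurs totalisateurs d'une alg\`ebre de von Neumann}, Comm. Math. Phys. 22 (1971), 44--50.

\bibitem[EO]{EO} A. Erschler, N. Ozawa, \emph{Finite-dimensional representations constructed from random walks}, Comment. Math. Helv. 93 (2018), 555--586.

\bibitem[Gui]{Gui} A. Guichardet, \emph{Sur la cohomologie des groupes topologiques II}, Bull. Sci. Math. 96 (1972), 305--332.

\bibitem[Haa]{Haa} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975), 271--283.

\bibitem[KR]{KR} R. V. Kadison, J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol. II}, Academic Press, 1986.

\bibitem[L\"uc]{Lue} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Mar]{Mar} A. Marrakchi, \emph{Evanescent affine isometric actions and weak identity excluding groups}, arXiv:2105.10380.

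\bibitem[Ner]{Ner} Yu. A. Neretin, \emph{Notes on affine isometric actions of discrete groups}, arXiv:dg-ga/9712009.

\end{thebibliography}

\end{document}
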